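\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tp}{{\mathsf T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cf}{\mathsf c}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Exact thresholds for characteristic polynomials of $\{\pm1\}$-matrices\\ modulo a power of $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greaves and Phan counted the congruence classes modulo $2^e$ of characteristic polynomials of $n\times n$ $\{\pm1\}$-matrices with constant diagonal, for $n$ sufficiently large in terms of $e$. They left open how large $n$ has to be. We answer this question exactly for every sufficiently large $e$. Symmetric matrices attain the full number of classes if and only if
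\[
n\ge \rho+(\rho/2)^{1/3}+\tfrac{11}{12},\qquad\text{where }\rho=(3\cdot 2^{e-1})^{1/3}.
\]
The corresponding conditions for skew-symmetric and for unrestricted matrices are $n\ge(3\cdot2^{e+2})^{1/4}+\frac34$ and $n\ge 2^{e/2}+\frac34$. Our constructions use \emph{trades}, which are local modifications that change one coefficient by a controlled amount and preserve all earlier coefficients.
\end{abstract}

\section{Introduction}

The coefficients of the characteristic polynomial of a $\{\pm1\}$-matrix obey many congruences modulo powers of $2$. These congruences are used to exclude systems of equiangular lines~\cite{GY19,GSY21}. In such applications the order of the matrix is prescribed, so one wants to know for which orders the known congruences are the only restrictions.

Let $\mathsf U_n$ be the set of $n\times n$ $\{\pm1\}$-matrices $M$ whose diagonal entries equal $1$. Let $\mathsf S_n$ and $\mathsf T_n$ be the subsets on which $M-I$ is symmetric and skew-symmetric, respectively. For $\mathsf M_n\subseteq\mathsf U_n$, put
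\[
\mathcal C_e(\mathsf M_n)=\{\det(xI-M)\bmod 2^e : M\in\mathsf M_n\}.
\]

\begin{theorem}[Greaves--Yatsyna~\cite{GY19}, Greaves--Phan~\cite{GP25}]\label{thm:known}
Let $e\ge4$. For every $n$ we have $|\mathcal C_e(\mathsf U_n)|\le 2^{\binom e2}$ and
\[
|\mathcal C_e(\mathsf S_n)|\le\begin{cases}2^{\binom{e-2}2},&n\text{ even},\\ 2^{\binom{e-2}2+1},&n\text{ odd},\end{cases}
\qquad
|\mathcal C_e(\mathsf T_n)|\le\begin{cases}2^{\lfloor\frac{e-1}2\rfloor\lfloor\frac{e-2}2\rfloor},&n\text{ even},\\ 2^{\lfloor\frac{e-2}2\rfloor\lfloor\frac{e-3}2\rfloor},&n\text{ odd}.\end{cases}
\]
Equality holds in all three bounds when $n$ is sufficiently large in terms of $e$.
\end{theorem}

The bound for $\mathsf S_n$ is from~\cite{GY19}, where its eventual sharpness was conjectured. The remaining assertions are from~\cite{GP25}. The proof of equality for $\mathsf S_n$ uses graphs with $2^{e-1}(e-1)!$ vertices, and the proof for $\mathsf U_n$ requires $n>4^e\binom{e+1}2$. Greaves and Phan pose the optimisation of these orders as an open problem. We solve it for all large $e$. Of Theorem~\ref{thm:known}, we use only the upper bounds.

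\subsection{Main definitions and results}

We call $\mathsf S_n$, $\mathsf T_n$ or $\mathsf U_n$ \textbf{$e$-saturated} if it attains its bound in Theorem~\ref{thm:known}. Put $\rho=(3\cdot2^{e-1})^{1/3}$ and
\[
\tau_{\mathsf S}=\rho+(\rho/2)^{1/3}+\frac{11}{12},\qquad
\tau_{\mathsf T}=(3\cdot2^{e+2})^{1/4}+\frac34,\qquad
\tau_{\mathsf U}=2^{e/2}+\frac34 .
\]

\begin{theorem}\label{thm:S}
For all sufficiently large $e$, the set $\mathsf S_n$ is $e$-saturated if and only if $n\ge\tau_{\mathsf S}$.
\end{theorem}

\begin{theorem}\label{thm:T}
For all sufficiently large $e$, the set $\mathsf T_n$ is $e$-saturated if and only if $n\ge\tau_{\mathsf T}$.
\end{theorem}

\begin{theorem}\label{thm:U}
For all sufficiently large $e$, the set $\mathsf U_n$ is $e$-saturated if and only if $n\ge\tau_{\mathsf U}$.
\end{theorem}

Some restriction on $e$ is needed: $\mathsf S_4$ is $4$-saturated, although $\tau_{\mathsf S}>4$ when $e=4$. For every $e\ge4$, Proposition~\ref{pro:crude} shows that $\mathsf S_n$ is $e$-saturated once $n$ exceeds an absolute constant times $2^{e/3}$.

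\subsection{Outline of the proofs}

Throughout, $\varepsilon=2^{-e/400}$. For each family, with threshold $\tau$, we prove saturation for $n\ge\tau+\varepsilon$ and its failure for $n\le\tau-\varepsilon$. The Subspace Theorem shows that no integer lies in between. Because of this last step, we have no effective value for ``sufficiently large $e$''.

The obstructions come from the sizes of the first few coefficients. In the symmetric case, the third coefficient must have room to run through its residues, which gives the term $\rho$. The fourth must do so simultaneously, and this is governed by an inequality of Kruskal--Katona type for two-graphs (Proposition~\ref{pro:KK}).

For the constructions, we show that $O(k^22^{e/k})$ vertices suffice to control the $k$th coefficient. We then place these vertices in a nearly extremal graph or tournament. The use of paths, cycles and almost transitive tournaments to adjust single coefficients is due to Greaves and Phan~\cite{GP25}. Their gadgets work through congruences and need many copies to cancel unwanted terms. Our trades compare two gadgets of equal order, and the unwanted terms cancel exactly.

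\subsection{Organisation}

Section~\ref{sec:prelim} contains preliminaries. Trades are introduced in Section~\ref{sec:trades}, and Theorem~\ref{thm:S} is proved in Section~\ref{sec:S}. We construct trades of tournaments in Section~\ref{sec:tt}. Theorems~\ref{thm:T} and~\ref{thm:U} are proved in Sections~\ref{sec:T} and~\ref{sec:U}.

\section{Preliminaries}\label{sec:prelim}

Implied constants are absolute, and $e$ is large unless stated otherwise. In an identity of power series, $O(z^k)$ denotes a multiple of $z^k$. We write $J$ and $\one$ for the all-ones matrix and vector.

Digraphs have no loops. To a digraph $\Gamma$ with adjacency matrix $A$ we associate $M=J-2A$. This identifies $\mathsf U_n$, $\mathsf S_n$ and $\mathsf T_n$ with the digraphs, graphs and tournaments of order $n$. With $u=-2z$, define
\begin{align*}
F_\Gamma&=\det(I-zM)=\sum_{k\ge0}\cf_k(\Gamma)z^k, & w_\Gamma&=\one^\tp(I-zM)^{-1}\one,\\
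D_\Gamma&=\det(I-uA), & W_\Gamma&=\one^\tp(I-uA)^{-1}\one .
\end{align*}
Thus $\cf_k(\Gamma)$ is the coefficient of $x^{n-k}$ in $\det(xI-M)$. The coefficient of $u^\ell$ in $W_\Gamma$ counts walks of length $\ell$, and $\log D_\Gamma=-\sum_{\ell\ge1}\tr(A^\ell)u^\ell/\ell$. The \textbf{join} $\Gamma_1\oplus\Gamma_2$ is obtained from the disjoint union by adding all arcs from $\Gamma_2$ to $\Gamma_1$. The polynomial $D$ is multiplicative under disjoint unions and joins.

\begin{lemma}[cf.~{\cite[Lemma 3.1]{GY19}}]\label{lem:basic}
For every digraph, $F=D(1+uW/2)$ and $Fw=DW$. For a tournament of order $n$, put $D^*(u)=(1+u)^nD(-u/(1+u))$. Then $2F=D+D^*$ and $uFw=D^*-D$.
\end{lemma}
\begin{proof}
The matrix determinant lemma gives $F(1+xw)=\det(I-zM+xJ)=D(1+(x-z)W)$. Compare coefficients of $x$. For a tournament, $A+A^\tp=J-I$, so $D(1+uW)=\det(I-uA+uJ)=D^*$.
\end{proof}

In particular $2^{k-1}$ divides $\cf_k$ for $k\ge1$. Since $\cf_1=-n$, a class in $\mathcal C_e$ is specified by the residues of $\cf_2,\dots,\cf_e$.

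\begin{lemma}[cf.~\cite{GP25}]\label{lem:pad}
Let $\mathsf M\in\{\mathsf S,\mathsf T\}$. If $\mathsf M_n$ is $e$-saturated and $n'=n+i2^e$ with $i\ge0$, then every tuple $(\cf_2,\dots,\cf_e)\bmod 2^e$ that occurs in $\mathsf M_{n'}$ occurs in $\mathsf M_n$.
\end{lemma}
\begin{proof}
Adding $2^e$ isolated vertices to a graph adds $-2^ezD$ to $F$. Joining $2^e$ single vertices to a tournament preserves $D$ and multiplies $D^*$ by $(1-2z)^{2^e}\equiv1\pmod{2^{e+1}}$. So every tuple for $n$ occurs for $n'$. The upper bounds for $n$ and $n'$ are equal, and the lemma follows.
\end{proof}

We need the following case of the $p$-adic Subspace Theorem.

\begin{theorem}[Schmidt, Schlickewei; see~\cite{Bilu}]\label{thm:sub}
Let $L_1,\dots,L_m$ be linearly independent linear forms in $m$ variables with real algebraic coefficients, and let $\delta>0$. The nonzero $\mathbf x\in\mathbb Z^m$ with $\prod_i|L_i(\mathbf x)|\,|x_i|_2<(\max_i|x_i|)^{-\delta}$ lie in finitely many proper subspaces of $\mathbb Q^m$.
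\end{theorem}

The next argument is of a standard kind, going back to Mahler's work on Waring's problem; see~\cite{KMN} for much more general results.

\begin{lemma}\label{lem:dioph}
For large $e$, no integer lies within $\varepsilon$ of $\tau_{\mathsf S}$, $\tau_{\mathsf T}$ or $\tau_{\mathsf U}$.
\end{lemma}
\begin{proof}
This is clear for $\tau_{\mathsf U}$ when $e$ is even. Otherwise write $e=ga+b$, where $g=9,4,2$ for the three families and $b\in\{0,\dots,g-1\}$ is fixed. The threshold has the form $\tau=\sum_{i=0}^d\alpha_i2^{ia}$, where $d\in\{1,3\}$, the $\alpha_i$ are fixed real algebraic numbers, and $\alpha_d$ is irrational.

Suppose that $|N_a-\tau|\le\varepsilon$, with $N_a\in\mathbb Z$, for infinitely many $a$. Apply Theorem~\ref{thm:sub} to $\mathbf x=(N_a,1,2^a,\dots,2^{da})$. Take the form whose value is $N_a-\tau$, together with the last $d+1$ coordinates. The product is at most $2^{-a/400}$, while $\max|x_i|=O(2^{3a})$. Hence a nontrivial rational relation $\beta N_a+\sum_i\beta_i2^{ia}=0$ holds for infinitely many $a$. Clearly $\beta\ne0$. Dividing by $2^{da}$ and letting $a\to\infty$ gives $\alpha_d=-\beta_d/\beta$, a contradiction.
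\end{proof}

\section{Trades}\label{sec:trades}

\subsection{Definitions}

A \textbf{$k$-move} is a modification of a digraph that preserves $\cf_0,\dots,\cf_{k-1}$. Its \textbf{increment} is the change in $\cf_k$. A \textbf{$k$-kit} is a family of $k$-moves on disjoint sets of vertices, and its \textbf{order} is the total size of these sets.

We shall place kits for several values of $k$ on disjoint sets and use them in increasing order of $k$. Suppose that, whatever was done earlier, the $k$-kit can produce $m_k$ residues of $\cf_k$ modulo $2^e$. Then we obtain at least $\prod_km_k$ classes. All our lower bounds on $|\mathcal C_e|$ use this observation.

A set $X$ of $h$ vertices is a \textbf{module} of $\Gamma$ if
\[
M=\begin{pmatrix}M_X&\one\mathbf y^\tp\\ \mathbf y'\one^\tp&M_0\end{pmatrix}
\]
for some $\{\pm1\}$-vectors $\mathbf y,\mathbf y'$. If $H$ is the digraph induced on $X$, then a Schur complement gives
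\begin{equation}\label{eq:module}
F_\Gamma=\det(I-zM_0)\,F_H\,(1-z^2\psi\, w_H),\qquad\text{where }\psi=\mathbf y^\tp(I-zM_0)^{-1}\mathbf y'.
\end{equation}
Note that $\psi(0)=n-h$ in a graph and $\psi(0)=-(n-h)$ in a tournament.

A \textbf{$k$-trade of type $(\alpha,\beta)$} is a pair $(H,H')$ of digraphs of equal order such that
\[
F_{H'}-F_H=\alpha z^k+O(z^{k+1}),\qquad w_{H'}-w_H=\beta z^{k-2}+O(z^{k-1}).
\]
To \emph{plant} the trade is to have $H$ induced on a module. By~\eqref{eq:module}, replacing this copy of $H$ by $H'$ is a $k$-move with increment
\begin{equation}\label{eq:inc}
\alpha-\beta\psi(0).
\end{equation}
The replacement preserves all modules disjoint from $X$. Interchanging $H$ and $H'$ negates the type, so we may choose the sign of an increment.

Some increments will be known only approximately. A \textbf{ladder} of base $b>0$, degree $d\le5$ and height $q_0\ge1$ is a kit that contains $64$ moves for each power of two $q\le q_0$. The increments of these moves are required to lie in $[bq^d,2bq^d]$, whichever other moves have been made.

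\begin{lemma}\label{lem:ladder}
For each $x\in[0,bq_0^d]$, a ladder can produce a total increment in $(x-2b,x]$.
\end{lemma}
\begin{proof}
Treat the values of $q$ in decreasing order, and make a move of scale $q$ as long as the shortfall is at least $2bq^d$. The shortfall stays nonnegative. At the start of scale $q$ it is less than $2b(2q)^d\le64bq^d$, so $64$ moves suffice.
\end{proof}

\subsection{Trades of graphs}

\begin{lemma}\label{lem:binary}
Let $k\ge3$ and $L\ge1$. There are $k$-trades of graphs of types $(2^{k+j},0)$, for $0\le j\le\log_2L$, with total order $O(k^2L^{1/k})$. There is also a $k$-trade of digraphs of type $(2^{k-1},0)$, which has $O(k)$ vertices and arcs.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, if $D_{H'}-D_H=\gamma u^k+O(u^{k+1})$ and $W_{H'}-W_H=\delta u^{k-1}+O(u^k)$, then $(H,H')$ has type $((-2)^k(\gamma+\delta/2),0)$.

Let $H$ be two copies of the path $P_{k-1}$, and let $H'=P_{k-2}\cup P_k$. Consider a sequence of steps $\pm1$ whose partial sums, including $0$, have maximum minus minimum equal to $s$. It gives $\max(a-s,0)$ walks in $P_a$. So it gives one more walk in $H'$ than in $H$ if $s=k-1$, and equally many otherwise. The shortest sequences with $s=k-1$ are the two constant ones of length $k-1$, and closed ones have length at least $2k-2>k$. Thus $\gamma=0$ and $\delta=2$, which settles $j=0$. Two copies of this pair settle $j=1$. With directed paths in place of paths we get $\gamma=0$ and $\delta=1$, which proves the last assertion.

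For $j\ge2$, choose powers of two $q_1,\dots,q_k\le2^{1+j/k}$ with product $2^{j-2}$. Let $Z$ be the $k$-cycle with its vertices blown up to independent sets of sizes $q_1,\dots,q_k$. Let $H$ be two copies of $Z$. Let $H'$ be the $2k$-cycle blown up with sizes $q_1,\dots,q_k,q_1,\dots,q_k$. Both are double covers of $Z$, so $W_H=W_{H'}$. A closed walk of $Z$ always lifts to two closed walks of $H$. It lifts to two closed walks of $H'$ if its winding number is even, and to none otherwise. The shortest closed walks of odd winding number have length $k$, and there are $2k\prod q_i$ of them. Hence $\gamma=4\prod q_i=2^j$. This trade has order at most $4k2^{j/k}$, and we sum over $j$.
\end{proof}

We call these trades of graphs the \textbf{binary $k$-kit of range $L$}. In any digraph it can add $2^kx$ to $\cf_k$ for every integer $x\in[0,L]$. It is \textbf{full} if $L=2^{e-k}$. For each fixed $k_0$ we have
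\begin{equation}\label{eq:sum}
\sum_{k=k_0}^ek^22^{e/k}=O(2^{e/k_0}).
\end{equation}

The next trades have increments proportional to the order of the ambient graph.

\begin{lemma}\label{lem:amp}
For $k\ge3$ and $q\ge1$, there is a $k$-trade $(H,H')$ of graphs of order $(2k-2)q$ with $F_H=F_{H'}$ and $|\beta|=2^{k+1}q^{k-1}$.
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of the cycle on $\mathbb Z/(2k-2)\mathbb Z$, and let $M=J-2A$. For $a\in\{k-2,k-1\}$, let $\mathbf y_a$ be $-1$ at $0$ and $a$, and $1$ elsewhere. Conjugating $M$ by the diagonal matrix of $\mathbf y_a$ gives the matrix of a graph with the same $F$, and with $w=\sum_i\mathbf y_a^\tp M^i\mathbf y_a\,z^i$.

As the cycle is regular, $M^i-(-2A)^i$ is a multiple of $J$. So $\mathbf y_a^\tp M^i\mathbf y_a$ equals $8(-2)^i[A^i]_{0,a}$ plus a term independent of $a$. The two series $w$ therefore first differ at $i=k-2$, by $\pm2^{k+1}$. Finally, replacing a matrix by its Kronecker product with the $q\times q$ matrix $J$ turns $F(z)$ into $F(qz)$ and $w(z)$ into $qw(qz)$.
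\end{proof}

Let $k\in\{4,6\}$ and $1\le q_0=o(n)$. By~\eqref{eq:inc}, in a graph of order $n$ these trades give a ladder of base $2^kn$, degree $k-1$, height $q_0$ and order $O(q_0)$. Its increments are multiples of $2^k$. Together with a binary $k$-kit of range $n^{1.7}$, it forms the \textbf{amplified $k$-kit of height $q_0$}. By Lemma~\ref{lem:ladder}, this kit can add to $\cf_k$ any multiple of $2^k$ in $[0,2^knq_0^{k-1}]$. Its order is $O(q_0+n^{0.425})$.

\section{Proof of Theorem~\ref{thm:S}}\label{sec:S}

\subsection{Coherent sets}

As in the theory of two-graphs~\cite{Seidel}, a triple of vertices of a graph is \textbf{coherent} if it spans an odd number of edges. A $4$-set contains $0$, $2$ or $4$ coherent triples, and is coherent in the last case. Equivalently, it induces $K_4$, $K_3\cup K_1$ or $2K_2$. Let $t_3$ and $t_4$ count the coherent triples and $4$-sets. The principal minor of $M$ on a triple or $4$-set is $-4$ or $-16$, respectively, if the set is coherent, and is $0$ otherwise. Hence
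\[
\cf_2=0,\qquad\cf_3=4t_3,\qquad\cf_4=-16t_4 .
\]
The complementary graph has matrix $2I-M$, so complementation permutes $\mathcal C_e(\mathsf S_n)$. Denote its parameters by $\bar t_3=\binom n3-t_3$ and $\bar t_4$. Counting incidences between triples and $4$-sets gives
\begin{equation}\label{eq:compl}
t_4-\bar t_4=\tfrac14(n-3)(t_3-\bar t_3).
\end{equation}

To \emph{toggle} a pair is to add or delete that edge. A toggle changes $t_3$ by a sum of $n-2$ signs. In particular, $t_3$ is even when $n$ is even. If all edges before and after the toggle lie in a set $Y$, then $t_4$ changes by $O(n|Y|)$, because a coherent $4$-set has at least three vertices in $Y$.

\begin{proposition}\label{pro:crude}
There is an absolute constant $K$ such that, for all $e\ge4$ and $n\ge K2^{e/3}$, the set $\mathsf S_n$ is $e$-saturated. Moreover, every pair $(t_3\bmod2^{e-2},\,t_4\bmod2^{e-4})$ with $t_3$ even occurs.
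\end{proposition}
\begin{proof}
Take the disjoint union of the full binary $k$-kits for $3\le k\le e$, which has order $O(2^{e/3})$ by~\eqref{eq:sum}, and at least two isolated vertices. We obtain $\prod_{k=3}^e2^{e-k}=2^{\binom{e-2}2}$ classes with a fixed parity of $t_3$. If $n$ is odd, an edge between two of the isolated vertices gives the other parity.
\end{proof}

For $t\ge0$, define
\[
\Phi_n(t)=\frac{n^4}6\Big(x^3+\frac{x^4}4\Big),\qquad\text{where }x=\sqrt{2t/n^3}.
\]

\begin{proposition}\label{pro:KK}
If a graph of order $n$ has $t_3=O(n^{7/3})$, then $t_4\le\Phi_n(t_3)+O(n^{7/3})$.
\end{proposition}
\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $M/n$, and put $p_j=\sum_i\lambda_i^j$. Then $p_1=p_2=1$, and Newton's identities give
\[
12t_3/n^3=1-p_3,\qquad 64t_4/n^4=p_4-\tfrac43p_3+\tfrac13 .
\]
Since $1-p_3\ge1-\lambda_1$, we can write $\lambda_1=\sqrt{1-y^2}$ with $0\le y=O(n^{-1/3})$. Then $\sum_{i>1}\lambda_i^4\le y^4$ and $\sum_{i>1}\lambda_i^3=-\theta y^3$ for some $\theta\in[-1,1]$. With $x^2=2t_3/n^3$, we find
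\[
x^2=\tfrac14y^2+\tfrac16\theta y^3+O(y^4),\qquad 64t_4/n^4\le\tfrac43\theta y^3+\tfrac32y^4+O(y^6).
\]
Thus $y=2x\big(1-\frac23\theta x+O(x^2)\big)$, and
\[
6t_4/n^4\le\theta x^3+\big(\tfrac94-2\theta^2\big)x^4+O(x^5).
\]
For $x\le1/4$, the main term is largest at $\theta=1$. Finally, $n^4x^5=O(n^{7/3})$.
\end{proof}

\subsection{Graphs with a prescribed number of coherent triples}

\begin{lemma}\label{lem:hit}
Let $t$ be an integer, even if $n$ is even. Let $\Gamma_0,\Gamma_1,\dots,\Gamma_m$ be graphs of order $n$, each obtained from its predecessor by a toggle, and each containing a binary $3$-kit of range $n$. Suppose that $t_3(\Gamma_0)\le t-n$ and $t_3(\Gamma_m)>t$. Then some $\Gamma_i$ with $t-2n<t_3(\Gamma_i)\le t$ can be turned by this kit into a graph with $t_3=t$.
\end{lemma}
\begin{proof}
Let $j\ge2$ be the first index with $t_3(\Gamma_j)>t$. Both $t_3(\Gamma_{j-1})$ and $t_3(\Gamma_{j-2})$ lie in $(t-2n,t]$, and one of them has the parity of $t$. The kit can add any even integer in $[0,2n]$ to $t_3$.
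\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{pro:build}
Let $\rho\le n\le K2^{e/3}$. Let $t\in[0,\frac12\binom n3]$ be an integer, even if $n$ is even, such that $\Phi_n(t)\ge2^{e-4}+n^{2.65}$. Then the graphs of order $n$ with $t_3=t$ give at least $2^{\binom{e-3}2}$ classes.
\end{proposition}
\begin{proof}
We have $2^e\le n^3=O(2^e)$, and the hypothesis gives $n^{7/3}=O(t)$. Since $\binom{e-3}2=\sum_{k=4}^e(e-k)$, it suffices to produce $2^{e-k}$ residues of $\cf_k$ successively for $k=4,\dots,e$.

First take the disjoint union of a binary $3$-kit of range $n$, an amplified $4$-kit of height $n^{2/3}$, the full binary $k$-kits for $5\le k\le e$, and isolated vertices. The kits have total order $O(n^{2/3})$. So this graph has $t_3\le K_1n^{7/3}-n$ for an absolute constant $K_1$. Add edges one at a time until the vertices outside the kits form a clique. At that point $t_3>\frac12\binom n3$. If $t\ge K_1n^{7/3}$, then Lemma~\ref{lem:hit} gives $t_3=t$, and the remaining kits supply the required residues.

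From now on, assume that $t<K_1n^{7/3}$.

\paragraph{The graphs $\Gamma(s,j)$.}
Put $q_0=n^{0.49}$. For each power of two $q\le q_0$, take $64$ copies of the $4$-trade $(H,H')$ of Lemma~\ref{lem:amp}, with $\beta=32q^3$. Let $R_1$ be the disjoint union of the graphs $H$ in these trades. Let $R_2$ be the disjoint union of the graphs $H'$ and the following kits:
\begin{itemize}
\item a binary $3$-kit of range $n$;
\item amplified $4$- and $6$-kits of height $q_0$;
\item a binary $5$-kit of range $n^{1.7}$;
\item the full binary $k$-kits for $7\le k\le e$.
\end{itemize}
Both $R_1$ and $R_2$ have order $O(n^{0.49})$.

Let $B_j$ consist of the first $j$ edges, in lexicographic order, of $K_{m,m}$, where $m=\lceil2K_1^{1/2}n^{2/3}\rceil$. This graph has no triangle and no induced $2K_2$. Define $\Gamma(s,j)$ to be the graph of order $n$ that is the disjoint union of $R_2$, $B_j$, isolated vertices, and a clique $K_s$ completely joined to $R_1$. Every trade is planted on a module. We use only $s=O(n^{2/3})$, so all edges lie in a fixed set $Y$ of size $O(n^{2/3})$. In particular, each toggle below changes $t_4$ by $O(n^{5/3})$.

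The graph $\Gamma(s,0)$ differs in $O(n^{0.98})$ pairs from a clique of order $\xi n=s+|R_1|$ together with isolated vertices. Hence it satisfies
\begin{equation}\label{eq:clique}
2t_3/n^3=\xi^2-\tfrac23\xi^3+O(n^{-1.02}),\qquad 6t_4/n^4=\xi^3-\tfrac34\xi^4+O(n^{-1.353}).
\end{equation}
Let $s_0=\lceil n^{0.54}\rceil$, and let $s_1+1$ be the least $s\ge s_0$ with $t_3(\Gamma(s,0))>t-n$. By~\eqref{eq:clique}, $s_1$ has order of magnitude $n^{2/3}$. Increasing $s$ by one takes $O(n^{2/3})$ toggles, so $t_3(\Gamma(s_1,0))=t-O(n^{5/3})$. For $s=s_1$ and $x^2=2t/n^3$, the first formula in~\eqref{eq:clique} now gives $x^3+x^4/4=\xi^3-\frac34\xi^4+O(n^{-1.353})$. Therefore
\begin{equation}\label{eq:top}
t_4(\Gamma(s_1,0))=\Phi_n(t)+O(n^{2.647}).
\end{equation}

\paragraph{The coefficient $\cf_3$.}
Increasing $j$ by one raises $t_3$ by at least $n-2|Y|\ge n/2$. So Lemma~\ref{lem:hit} applies for each $s\in[s_0,s_1]$. It gives an index $j(s)$ and a graph $\Gamma_s$ with $t_3=t$, obtained from $\Gamma(s,j(s))$ by using the $3$-kit.

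Changing $s$ by one changes $t_3(\Gamma(s,j))$ by $O(n^{5/3})$. Hence $j(s+1)-j(s)=O(n^{2/3})$, and similarly $j(s_1)=O(n^{2/3})$. The $3$-kit has order $O(n^{1/3})$. Thus $\Gamma_s$ and $\Gamma_{s+1}$ differ in $O(n^{2/3})$ pairs, as do $\Gamma_{s_1}$ and $\Gamma(s_1,0)$.

\paragraph{The coefficient $\cf_4$.}
It follows that $t_4(\Gamma_{s+1})-t_4(\Gamma_s)=O(n^{7/3})$ and, by~\eqref{eq:top}, that $t_4(\Gamma_{s_1})=\Phi_n(t)+O(n^{2.647})$.

In $\Gamma_{s_0}$, only $O(n^{0.54})$ vertices outside $B_{j(s_0)}$ are not isolated. A coherent $4$-set either contains a triangle on these vertices, or consists of an edge on these vertices and one other edge. So
\[
t_4(\Gamma_{s_0})=O(n^{1.62}\cdot n+n^{1.08}\cdot n^{4/3})=O(n^{2.62}).
\]
The amplified $4$-kit can lower $t_4$ by any integer in $[0,n^{2.47}]$, and $2.47>7/3$. Hence every integer between $t_4(\Gamma_{s_0})$ and $t_4(\Gamma_{s_1})$ occurs as $t_4$, with $t_3=t$. By hypothesis there are at least $2^{e-4}$ such integers.

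\paragraph{The coefficient $\cf_5$.}
Take one of the pairs $(H,H')$, of order $h$, set aside above. Replace $H$ by $H'$ in $R_1$, and then replace $H'$ by $H$ in $R_2$. Let $\psi_1,\psi_2$ be the series in~\eqref{eq:module} for these two steps. Since $F_H=F_{H'}$ and $w_{H'}-w_H=32q^3z^2+O(z^3)$, the two steps together multiply $F$ by
\[
1-z^2(\psi_1-\psi_2)(w_{H'}-w_H)+O(z^6).
\]
Both $\psi_i$ have constant term $n-h$. The first module has $d_1=s$ outside neighbours and the second has $d_2=0$. The graph has $O(n^{4/3})$ edges, so the coefficient of $z$ in $\psi_i$ is
\[
\mathbf y^\tp M_0\mathbf y=(n-h-2d_i)^2+O(n^{4/3}).
\]
As $n^{0.54}\le s=o(n)$, we have made a $5$-move whose increment is $(128+o(1))nsq^3$ and is a multiple of $32$.

These moves form a ladder of base $100ns$, degree $3$ and height $q_0$. We have $nsq_0^3\ge n^{3.01}>2^e$, and the shortfall in Lemma~\ref{lem:ladder} is $O(n^{5/3})$. With the binary $5$-kit, we can therefore add any multiple of $32$ in $[0,2^e]$ to $\cf_5$.

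\paragraph{The remaining coefficients.}
Since $nq_0^5>2^e$, the amplified $6$-kit gives $2^{e-6}$ residues of $\cf_6$. The full kits deal with $k\ge7$.
\end{proof}

\subsection{The threshold}

Put $\Delta=\binom n3-2^{e-2}$. For real $n>2$ with $\Delta\ge0$, put $G(n)=\Phi_n(\Delta/2)$. This is increasing in $n$, because $x^2=\Delta/n^3$ is.

Let $n=\tau_{\mathsf S}+\eta$ with $|\eta|\le1$, and let $x_0=(4\rho)^{-1/3}$. From $6\Delta=(n-1)^3-\rho^3+O(n)$ we get
\[
x^2=\frac{n-1-\rho}{2\rho}\big(1+O(x_0^2)\big)=x_0^2\Big(1+2\big(\eta-\tfrac1{12}\big)x_0+O(x_0^2)\Big).
\]
Hence $x^3+x^4/4=x_0^3(1+3\eta x_0+O(x_0^2))$. Also $n=\rho(1+O(x_0^2))$ and $\rho^4x_0^3/6=2^{e-4}$. Therefore
\[
G(n)=2^{e-4}\big(1+3\eta x_0+O(x_0^2)\big).
\]
The quantity $2^e\varepsilon x_0$ has order of magnitude $\rho^{8/3-3/400}$, and $8/3-3/400>2.659$. So
\begin{equation}\label{eq:G}
G(\tau_{\mathsf S}+\varepsilon)\ge2^{e-4}+\rho^{2.655},\qquad G(\tau_{\mathsf S}-\varepsilon)\le2^{e-4}-\rho^{2.655}.
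\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Suppose that $n\ge\tau_{\mathsf S}+\varepsilon$. By Proposition~\ref{pro:crude}, we may assume that $n\le K2^{e/3}$. Fix a residue modulo $2^{e-2}$, even if $n$ is even, and let $t$ be its representative in $[\Delta/2,\Delta/2+2^{e-2})$. Both $t$ and $\binom n3-t$ are at least $\Delta/2$. By~\eqref{eq:G}, Proposition~\ref{pro:build} applies to the smaller of them. Taking complements if necessary, we obtain $2^{\binom{e-3}2}$ classes with $t_3=t$. There are $2^{e-3}$ choices of residue if $n$ is even, and $2^{e-2}$ if $n$ is odd. Hence $\mathsf S_n$ is $e$-saturated.

Now suppose that $n\le\tau_{\mathsf S}-\varepsilon$ and that $\mathsf S_n$ is $e$-saturated. By Lemma~\ref{lem:pad} and Proposition~\ref{pro:crude}, every pair $(t_3\bmod2^{e-2},t_4\bmod2^{e-4})$ with $t_3$ even occurs in $\mathsf S_n$. The residue $t_3\equiv-2$ forces $\Delta\ge-2$. Thus $n\sim\rho$ and $\Delta=O(n^{7/3})$.

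Choose an even $r\ge0$ with $|2r-\Delta|\le2$, and consider a graph with $t_3\equiv r\pmod{2^{e-2}}$. There are two possibilities.
\begin{itemize}
\item If $t_3=r$, then Proposition~\ref{pro:KK} gives $0\le t_4\le G(\tau_{\mathsf S}-\varepsilon)+O(n^{7/3})$.
\item If $t_3=r+2^{e-2}$, then $\bar t_3=\Delta-r$, so the same bounds hold for $\bar t_4$. By~\eqref{eq:compl}, $t_4\equiv\bar t_4+\frac14(n-3)(2r-\Delta)\pmod{2^{e-4}}$.
\end{itemize}
In both cases, \eqref{eq:G} shows that $t_4$ is congruent modulo $2^{e-4}$ to an integer in $[-n,\,2^{e-4}-\frac12\rho^{2.655}]$. This interval misses a residue, a contradiction. Lemma~\ref{lem:dioph} completes the proof.
\end{proof}

\section{Trades of tournaments}\label{sec:tt}

For even $k$, put $\mu_k=2^{k-1}$ if $n$ is even and $\mu_k=2^k$ if $n$ is odd. The bound for $\mathsf T_n$ in Theorem~\ref{thm:known} is the product of $2^e/\mu_k$ over the even $k\in[4,e]$.

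\begin{lemma}\label{lem:tinc}
Let $k\ge4$ be even. Suppose that $H,H'$ are tournaments of order $h$ with
\[
D_{H'}-D_H=\delta u^{k-1}+\gamma u^k+O(u^{k+1}).
\]
Then $(H,H')$ is a $k$-trade. In a tournament of order $n$ its increment is $2^k\gamma-2^{k-1}(n-k+1)\delta$, which is a multiple of $\mu_k$.
\end{lemma}
\begin{proof}
We have $D^*_{H'}-D^*_H=-\delta u^{k-1}+(\gamma-(h-k+1)\delta)u^k+O(u^{k+1})$. By Lemma~\ref{lem:basic}, the pair has $\alpha=2^k\gamma-2^{k-1}(h-k+1)\delta$ and $\beta=-2^{k-1}\delta$. Now apply~\eqref{eq:inc}.
\end{proof}

Every tournament has $D=1+O(u^3)$. Taking $k=4$ and $h=n$, we see that $\cf_4$ is constant modulo $\mu_4$ on $\mathsf T_n$.

\subsection{Threefold covers}

The double covers in Lemma~\ref{lem:binary} are not tournaments, so we use threefold covers instead. Let $\Pi$ be the adjacency matrix of a cyclic triangle, and let $\omega=\exp(2\pi i/3)$. For $m\ge3$, let $Z$ be the directed $m$-cycle blown up to independent sets $V_1,\dots,V_m$, and put $q=\prod_i|V_i|$.

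A \textbf{cover} of $Z$ in a digraph is a family of disjoint triples $X_a$, for $a\in V(Z)$, with the following properties.
\begin{itemize}
\item $A[X_a,X_a]=\Pi$ for each $a$.
\item $A[X_a,X_b]=I$ and $A[X_b,X_a]=J-I$ for each arc $(a,b)$ of $Z$.
\item If $v$ lies neither in $X_a$ nor in a triple $X_b$ with $b$ adjacent to $a$, then $[A]_{v,x}$ and $[A]_{x,v}$ are independent of $x\in X_a$.
\end{itemize}
To \textbf{twist} the cover is to replace $I$ and $J-I$ by $\Pi$ and $J-\Pi^{-1}$ on all arcs from $V_m$ to $V_1$. A cover can be completed to a tournament by orienting the remaining pairs of triples uniformly. Twisting takes tournaments to tournaments.

\begin{lemma}\label{lem:twist}
If $m$ is even, twisting is an $m$-move with increment $6q\cdot2^m$. If $m$ is odd, it is an $(m+1)$-move with increment $3mq\cdot2^{m+1}$.
\end{lemma}
\begin{proof}
The space $\mathbb C^n$ is the direct sum of three subspaces that are invariant under $A$ and $J$. The first consists of the vectors that are constant on each triple, and twisting does not affect the action on it. The second consists of the vectors supported on the triples whose restriction to each triple lies in the $\omega$-eigenspace of $\Pi$. The third is the complex conjugate of the second.

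On the second subspace, $J$ vanishes and $A$ acts as $\omega I+B$. Here $[B]_{a,b}=1$ and $[B]_{b,a}=-1$ for each arc $(a,b)$ of $Z$, and the other entries are zero. Twisting changes these entries to $\omega$ and $-\bar\omega$ on the arcs from $V_m$ to $V_1$.

Among closed walks of length at most $m+1$ in the underlying graph of $Z$, only those of length $m$ can have nonzero winding number. So, for $\ell\le m+1$, twisting changes $\tr B^\ell$ only when $\ell=m$. The change is $mq\kappa$, where $\kappa=\omega+\bar\omega-2=-3$ for even $m$, and $\kappa=\omega-\bar\omega$ for odd $m$. Thus $\log\det(I-u(\omega I+B))$ changes by
\[
-q\kappa\Big(\frac u{1-\omega u}\Big)^m+O(u^{m+2})=-q\kappa(u^m+m\omega u^{m+1})+O(u^{m+2}).
\]
Add the conjugate series. Then $\log F$ changes by $6qu^m+O(u^{m+1})$ for even $m$, and by $3mqu^{m+1}+O(u^{m+2})$ for odd $m$.
\end{proof}

\subsection{Trades with small increments}

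Part (i) below uses the finite-difference argument of~\cite[Section 6]{GP25}. Its tournaments have order exponential in $j$, so we use it only for $j\le6$.

\begin{lemma}\label{lem:unit}
Let $j\ge3$.
\begin{enumerate}
\item[(i)] There are tournaments $H,H'$ of equal order with $D_{H'}-D_H=u^j+O(u^{j+1})$.
\item[(ii)] If $j$ is odd, there are tournaments $H,H'$ of equal order $O(j)$ with $D_{H'}-D_H=\delta u^j+O(u^{j+1})$, where $\delta\in\{1,3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $T_t$ be a cyclic triangle with one vertex replaced by a transitive tournament of order $t\ge0$. Any two of its cycles meet, so $D_{T_t}=1-u^2((1+u)^t-1)$. For $i\ge3$, the coefficient of $u^i$ in $\log D_{T_t}$ is a polynomial in $t$ with leading term $-t^{i-2}/(i-2)!$. Hence
\[
\sum_{t=0}^{j-2}(-1)^t\binom{j-2}t\log D_{T_t}=\pm u^j+O(u^{j+1}).
\]
Take the join of $\binom{j-2}t$ copies of each $T_t$, once over even $t$ and once over odd $t$. Equalise the orders by joining single vertices.

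(ii) By (i), we may assume that $m=j-3\ge4$. Let $X$ be a tournament of order $3m$ that is a cover of the directed $m$-cycle, and let $R=(I-uA(X))^{-1}$. The vector $R\one$ is constant on triples and is unaffected by twisting.

The diagonal block of $R$ on a triple $X_a$ is circulant. Its eigenvalue on $\one$ is unaffected by twisting. Its other eigenvalues are $[(I-u(\omega I+B))^{-1}]_{a,a}$ and the conjugate series. Twisting preserves $[B^\ell]_{a,a}$ for $\ell<m$ and changes $[B^m]_{a,a}$ by $-3$. Hence it changes the block by
\begin{equation}\label{eq:block}
(J-3I)u^m+O(u^{m+1}).
\end{equation}

Fix distinct $x,x'\in X_a$. Add to $X$ two vertices $v_1,v_2$ and the arc $(v_1,v_2)$. Let $v_i$ dominate one vertex $x_i$ of $X$ and be dominated by the rest of $X$. Call the result $Y$ if $(x_1,x_2)=(x,x)$, and $Y'$ if $(x_1,x_2)=(x,x')$. A Schur complement gives $D_Y=D_X\Psi$ and $D_{Y'}=D_X\Psi'$, where $\Psi$ and $\Psi'$ are the respective values of
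\[
(1-g_{11})(1-g_{22})-(u+g_{12})g_{21},\qquad g_{il}=u^2\big([R\one]_{x_i}-[R]_{x_i,x_l}\big).
\]
For $Y$, all four $g_{il}$ have a common value $g$. For $Y'$, we still have $g_{11}=g_{22}=g$. With $g_{12},g_{21}$ taken from $Y'$, it follows that
\[
\Psi'-\Psi=u^3\big([R]_{x',x}-[R]_{x,x}\big)+g^2-g_{12}g_{21}=O(u^3).
\]
Each $g_{il}$ is $O(u^2)$ and changes by $O(u^{m+2})$ under twisting. By~\eqref{eq:block}, twisting therefore changes $D_{Y'}/D_Y=1+(\Psi'-\Psi)/\Psi$ by $3u^{m+3}+O(u^{m+4})$. Denoting twisted tournaments by a tilde, take $H=Y'\oplus\widetilde Y$ and $H'=\widetilde Y'\oplus Y$.
\end{proof}

\subsection{Kits}

Let $k\in[4,e]$ be even. The \textbf{parity trade} is the $k$-trade given by Lemma~\ref{lem:unit}(ii) with $j=k-1$. When $n$ is even, its increment is an odd multiple of $2^{k-1}$. We use three kinds of kit.

The \textbf{complete $k$-kit} consists of the parity trade, a cover with $m=k-1$ and $q=1$, and covers with $m=k$ and $q=2^j$ for $0\le j\le e-k-2$. In each cover, the sizes $|V_i|$ are powers of two that are as equal as possible. The increments include one of each $2$-adic valuation from $\log_2\mu_k$ to $e-1$. So this kit gives $2^e/\mu_k$ residues of $\cf_k$. Its order is $O(k^22^{e/k})$.

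For $k\in\{4,6\}$, the \textbf{short $k$-kit} consists of the parity trade, five copies of the trade in Lemma~\ref{lem:unit}(i) with $j=k$, and covers with $m=k$ for all powers of two $q\le n^{2.1}$. The respective increments are $O(n)$, $2^k$ and $6q\cdot2^k$. So this kit can add any multiple of $\mu_k$ in $[n^{1.1},n^{2.1}]$ to $\cf_k$. Its order is $O(n^{0.525})$.

Lastly, take the pair in Lemma~\ref{lem:unit}(i) with $j=5$, and replace every vertex by a transitive tournament of order $q$. Each visit to a vertex becomes a nonempty increasing sequence in that tournament, so $D(u)$ becomes $D((1+u)^q-1)$. Thus Lemma~\ref{lem:tinc} applies with $k=6$, $\delta=q^5$ and $\gamma=O(q^6)$. For $q=o(n)$, the reversed trade has increment $(32+o(1))nq^5$. These trades give a ladder of base $20n$, degree $5$, height $n^{0.61}$ and order $O(n^{0.61})$. Together with the short $6$-kit, it forms the \textbf{long $6$-kit}. By Lemma~\ref{lem:ladder}, this kit can add any multiple of $\mu_6$ in $[n^2,n^{4.05}]$ to $\cf_6$.

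\section{Proof of Theorem~\ref{thm:T}}\label{sec:T}

For $M\in\mathsf T_n$, put $S=M-I$, and let $\sigma$ be the sum of the $4\times4$ principal minors of $S$. Then $\cf_4=\sigma+7\binom n4$. Each of these minors is $1$ or $9$. It is $1$ on a transitive $4$-set, and has mean $3$ in a random tournament. Newton's identities give $8\sigma=n^2(n-1)^2-2\|S^2\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. The diagonal entries of $S^2$ equal $1-n$, so (cf.~\cite{BBLZ})
\[
\sigma_-:=\binom n4\le\sigma\le\sigma_+:=\frac{n(n-1)^2(n-2)}8 .
\]
Moreover,
\begin{equation}\label{eq:width}
12(\sigma_+-\sigma_-)=n^2(n-1)(n-2)=\big(n-\tfrac34\big)^4+O(n^2).
\end{equation}

The join of the complete $k$-kits, for even $k\in[4,e]$, has order $O(2^{e/4})$. Hence there is an absolute constant $K'$ such that $\mathsf T_n$ is $e$-saturated for $n\ge K'2^{e/4}$. For such $n$, the coefficient $\cf_4$ takes every residue in a coset of $16\mathbb Z$.

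\begin{proposition}\label{pro:tbuild}
Let $2^{e/4}\le n\le K'2^{e/4}$. Let $s\in[\sigma_-+n^{2.9},\,\sigma_+-n^{2.9}]$ be congruent to $\sigma_-$ modulo $\mu_4$. Then the tournaments of order $n$ with $\sigma=s$ give at least $\prod2^e/\mu_k$ classes, where the product is over the even $k\in[6,e]$.
\end{proposition}
\begin{proof}
We construct two tournaments. Each contains, within a set $Y$ of $o(n)$ vertices, a short $4$-kit and kits that give $2^e/\mu_k$ residues for every even $k\in[6,e]$. Reversing an arc with both ends outside $Y$ preserves the kits and changes $\sigma$ by $O(n^2)$. The short $4$-kit bridges such steps. It therefore suffices to find sequences of these reversals that take $\sigma$
\begin{enumerate}
\item[(a)] from $\sigma_-+o(n^{2.9})$ to at least $n^4/10$ in the first tournament;
\item[(b)] from $\sigma_+-o(n^{2.9})$ to at most $n^4/20$ in the second.
\end{enumerate}

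For (a), let $Y$ carry the join of the short $4$-kit, the long $6$-kit, and the complete $k$-kits for even $k\in[8,e]$. Then $|Y|=O(n^{0.61})$. Join this to a transitive tournament. Every $4$-set with at most two vertices in $Y$ is transitive, so $\sigma=\sigma_-+O(n|Y|^3)=\sigma_-+O(n^{2.83})$. Some orientation of the complement of $Y$ gives $\sigma\ge3\binom{n-|Y|}4>n^4/10$.

For (b), let $Y$ carry the join of the short $4$-kit and the complete $k$-kits for even $k\in[6,e]$. Then $|Y|=O(n^{2/3})$. Partition $Y$ into \emph{cells}, namely the triples of the covers and the modules of the trades. Each cell has $O(e)$ vertices.

For large $n$, the interval $[n,n+n^{2/3}]$ contains a prime $p\equiv3\pmod4$; see~\cite{BHP}. Let $C$ be the skew-symmetric Paley conference matrix of order $p+1$, whose operator norm is $\sqrt p$. Assign distinct indices of $C$ to the cells and to the vertices outside $Y$. Orient according to $C$ all pairs that have an end outside $Y$. The kits remain valid, and
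\[
S=\begin{pmatrix}C_1&L\\-L^\tp&S_Y\end{pmatrix}.
\]
Here $C_1$ is a submatrix of $C$, and $L$ is a submatrix of $C$ with each column repeated $O(e)$ times. Thus
\[
\|C_1\|\le\sqrt p,\qquad\|L\|=O(\sqrt{en}),\qquad\|L\|_F=O(n^{5/6}),\qquad\|S_Y\|_F=O(n^{2/3}).
\]
It follows that $\|C_1^2\|_F\le p\sqrt n$, and that each of $LL^\tp$, $L^\tp L$, $C_1L$, $LS_Y$ and $S_Y^2$ has Frobenius norm $O(e^{1/2}n^{4/3})$. Therefore $\|S^2\|_F=n^{3/2}+O(e^{1/2}n^{4/3})$, and
\[
\sigma=\sigma_+-O(e^{1/2}n^{17/6})=\sigma_+-o(n^{2.9}).
\]
Making the complement of $Y$ transitive gives $\sigma=\binom n4+o(n^4)<n^4/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
The quantity $\varepsilon\tau_{\mathsf T}^3$ has order of magnitude $\tau_{\mathsf T}^{2.99}$. If $\tau_{\mathsf T}+\varepsilon\le n\le K'2^{e/4}$, then~\eqref{eq:width} gives $\sigma_+-\sigma_-\ge2^e+2n^{2.9}$. So Proposition~\ref{pro:tbuild} applies to $2^e/\mu_4$ distinct residues of $\sigma$, and $\mathsf T_n$ is $e$-saturated. Larger $n$ were treated above.

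If $n\le\tau_{\mathsf T}-\varepsilon$, then~\eqref{eq:width} gives $\sigma_+-\sigma_-<2^e-16$. So $\cf_4$ cannot take every residue in a coset of $16\mathbb Z$. By Lemma~\ref{lem:pad}, the set $\mathsf T_n$ is not $e$-saturated. Now apply Lemma~\ref{lem:dioph}.
\end{proof}

\section{Proof of Theorem~\ref{thm:U}}\label{sec:U}

Call a pair $\{i,j\}$ \textbf{skew} if $[M]_{i,j}=-[M]_{j,i}$, and \textbf{symmetric} otherwise. Let $p$ and $\bar p=\binom n2-p$ count the two kinds, so that $\cf_2=2p$. Saturation means that every tuple $(\cf_2,\dots,\cf_e)\bmod2^e$ with $2^{k-1}\mid\cf_k$ for all $k$ occurs. We shall use the identity
\begin{equation}\label{eq:Uid}
\binom n2-2^{e-1}=\frac12\Big(\big(n-\tfrac34\big)^2-2^e\Big)+\frac n4-\frac9{32}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Suppose that $n\le\tau_{\mathsf U}-\varepsilon$ and that $\mathsf U_n$ is $e$-saturated. Consider the matrices with $\cf_2\equiv0$ and $\cf_4\equiv8\pmod{2^e}$. They are not symmetric, since $16\mid\cf_4$ on $\mathsf S_n$. Hence they have $p=2^{e-1}$, and $n\sim2^{e/2}$.

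The principal minor of $M=(m_{ij})$ on a triple $\{i,j,k\}$ is
\[
1-m_{ij}m_{ji}-m_{jk}m_{kj}-m_{ki}m_{ik}+(m_{ij}m_{jk}m_{ki}+m_{ji}m_{kj}m_{ik}).
\]
The sum over all triples of the terms outside the brackets depends only on $n$ and $p$. The bracket vanishes when all three pairs are skew. So $\cf_3$ is confined to an interval of length $4\bar p(n-2)$. Saturation requires this length to be at least $2^e-4$, whence $\bar p\ge n/4-O(1)$. Then~\eqref{eq:Uid} gives $(n-\frac34)^2\ge2^e-O(1)$. This contradicts $n\le\tau_{\mathsf U}-\varepsilon$.

Now suppose that $n\ge\tau_{\mathsf U}+\varepsilon$. Let $R$ be the disjoint union, over $3\le k\le e$, of the full binary $k$-kit and the trade of type $(2^{k-1},0)$ from Lemma~\ref{lem:binary}. These give all $2^{e-k+1}$ residues of each $\cf_k$. The digraph $R$ has order $r=O(2^{e/3})$ and has $p_0=O(e^2)$ skew pairs. Fix a residue of $p$ modulo $2^{e-1}$, and take its representative $p\in[p_0,p_0+2^{e-1})$.

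Plant $R$ as a module. The pairs with one end in $R$ can be made skew in groups of $r$, and the pairs outside $R$ can be made skew individually. We can therefore realise $p$ if $\bar p\ge\binom r2$.

Otherwise $n\sim2^{e/2}$ and $\bar p=O(n^{4/3})$, while~\eqref{eq:Uid} gives $\bar p\ge n/4+n^{0.9}$. In this case, plant the following kits on disjoint sets, making every pair between a gadget and a vertex outside it skew.
\begin{itemize}
\item For $k=3$, take the trade of type $(4,0)$, a binary kit of range $n$, and $\lceil2^{e-2}/(n-2)\rceil$ copies of $(K_2,2K_1)$. The last is a $3$-trade of type $(0,4)$, and its increment here is $4(n-2)$. Together these can add any multiple of $4$ in $[0,2^e]$ to $\cf_3$.
\item For $k=4$, take the trades of types $(8,0)$ and $(16,0)$. Take also covers with $m=4$ and $q=2^j$, for $0\le j\le e-6$, each completed to a tournament. The increments have $2$-adic valuations $3,\dots,e-1$.
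\item For $5\le k\le e$, take the same trades as in $R$. Their total order is $O(n^{2/5})$.
\end{itemize}
These kits give all the required residues. They occupy $n/2+o(n)$ vertices and contain at most $n/4+O(n^{4/5})<\bar p$ symmetric pairs. The pairs among the remaining vertices are free, and we use them to bring the number of symmetric pairs up to $\bar p$. Thus $\mathsf U_n$ is $e$-saturated, and Lemma~\ref{lem:dioph} finishes the proof.
\end{proof}

\end{document}
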